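\documentclass[oneside,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\HH}{\mathrm{H}}

\title[]{Amenable groups of cohomological dimension two: an elementary proof of Degrijse's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degrijse showed that an amenable group of cohomological dimension two is solvable if its integral group ring has no zero divisors. We give a short proof of this theorem, including the classification of the groups in question, from F\o lner's criterion and textbook facts on group cohomology and HNN-extensions.
\end{abstract}

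\maketitle

\section{Introduction}

By F\o lner's criterion, a discrete group $G$ is amenable if and only if for every finite $S\subseteq G$ and every $\delta>0$ there is a non-empty finite $\Phi\subseteq G$ with $|\Phi S|\leq(1+\delta)|\Phi|$. Amenability passes to subgroups and fails for non-abelian free groups. Degrijse \cite{Deg}, following a suggestion of Kropholler, asked whether amenability and finite cohomological dimension together force a group to be virtually solvable. He proved the following two theorems, of which the first is the main tool for the second. We write $BS(1,m)=\langle a,t \mid tat^{-1}=a^m\rangle\cong\Z[1/m]\rtimes\Z$.

\begin{thma}
Suppose that $G$ is amenable and $\Z[G]$ is a domain, and let $n\geq 1$. If $\cd(G)\leq n$, then type $FP_{n-1}$ implies type $FP$ for $G$.
\end{thma}

\begin{thmb}
Suppose that $G$ is amenable, $\Z[G]$ is a domain and $\cd(G)=2$. Then $G$ is solvable. More precisely, either $G\cong BS(1,m)$ for some integer $m\neq0$, or $G$ is isomorphic to a non-cyclic subgroup of $\Q$.
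\end{thmb}

The proof in \cite{Deg} rests on several substantial results. Theorem A is obtained from Ore localisation and a direct limit criterion. To find an epimorphism onto $\Z$, the proof uses the vanishing of the $L^2$-Euler characteristic together with the Bass conjecture for amenable groups \cite{BCM}, which in turn depends on Lafforgue's work on the Bost conjecture. It then applies theorems of Bieri--Strebel \cite{BS}, Brown--Geoghegan \cite{BG} and Stallings \cite{Sta}, and passes to infinitely generated groups by means of theorems of Hillman--Linnell \cite{HL} and Gildenhuys \cite{Gil}. The Bass conjecture could instead be quoted from Eckmann \cite{Eck}, who proved it in dimension two using cyclic homology, or from the recent preprint \cite{OAI}, which treats all groups. For earlier results in the direction of Theorem B, see \cite{KLL} and \cite[Ch.~2]{Hil}. The closest later work known to us is that of Jaikin-Zapirain and Linton \cite{JZL}. Assuming the strong Atiyah conjecture, they show that two-dimensional groups with vanishing second $L^2$-Betti number are homologically coherent and locally indicable.

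Our proof keeps Degrijse's plan of exhibiting each finitely generated subgroup as an ascending HNN-extension. The simplification is to apply the short arguments of Bieri--Strebel and Brown--Geoghegan \emph{twice in succession}. This shows that every epimorphism from the base of such an extension onto $\Z$ is injective, and that one observation does two jobs. It identifies the base as a cyclic group, so neither Stallings' theorem nor the theory of ends is needed. Combined with a trace congruence at two primes, it also gives the required case of the Bass conjecture in a few lines. A single count on a F\o lner set replaces both localisation and $L^2$-invariants.

None of the results mentioned above is assumed. The lemmas in Sections 2 and 3 are versions of known arguments; we credit them where they appear and prove them in full.

\section{Cohomology with free coefficients}

Modules are left modules. We use the following facts from \cite[VIII.2 and VIII.4]{Brown}.
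\begin{itemize}
\item[(F1)] If $\cd(G)\leq n$, then $G$ is torsion-free and its subgroups have cohomological dimension at most $n$. Moreover, in an exact sequence $0\to P\to F_{n-1}\to\dots\to F_0\to\Z\to0$ of $\Z[G]$-modules with all $F_i$ free, $P$ is projective.
\item[(F2)] If $\cd(G)=n$, then $\HH^n(G,F)\neq0$ for some free $\Z[G]$-module $F$.
\item[(F3)] If $G$ is of type $FP$, then $\HH^i(G,-)$ commutes with direct sums.
\end{itemize}
For a group $H$ of type $FP$, put
\[ d(H)=\min\{\,i \mid \HH^i(H,\Z[H])\neq0\,\}. \]
By (F2) and (F3) we have $d(H)\leq\cd(H)$, and $\HH^i(H,F)=0$ whenever $F$ is free and $i<d(H)$. Note that $d(H)=0$ exactly when $H$ is finite.

Let $\chi\colon H\to\Z$ be an epimorphism. We call a finitely generated subgroup $K\leq\ker\chi$ a \emph{base} for $\chi$ if there is $t\in H$ with $H=\langle K,t\rangle$ and $tKt^{-1}\leq K$. In that case $\chi(t)=\pm1$ and every element of $H$ has the form $t^{-i}kt^j$ with $k\in K$ and $i,j\geq0$. Hence $H$ is an ascending HNN-extension of $K$, and
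\[ \ker\chi=\bigcup_{i\geq0}t^{-i}Kt^i. \]

The first lemma is due to Bieri and Strebel \cite{BS}.

\begin{lemma}\label{lem: base}
If $H$ is amenable and of type $FP_2$, then every epimorphism $\chi\colon H\to\Z$ has a base.
\end{lemma}

\begin{proof}
Choose generators $t,b_1,\dots,b_n$ of $H$ with $\chi(t)=1$ and $\chi(b_j)=0$, and write $H=E/W$ with $E$ free on these letters. Since $H$ is of type $FP_2$, the $\Z[H]$-module $W/[W,W]$ is generated by finitely many relators. They have exponent sum zero in $t$, so for some $l\geq1$ they are words in the elements $t^ib_jt^{-i}$ with $|i|\leq l$. Let $B\leq H$ be generated by these elements, let $C\leq B$ be generated by those with $i<l$, and put $C'=tCt^{-1}\leq B$. Let $H^*$ be the HNN-extension of $B$ along the conjugation map $C\to C'$.

The map $E\to H$ factors through an epimorphism $E\to H^*$ that kills the chosen relators. The kernel of $H^*\to H$ is the image of $W$, and is therefore perfect. It also meets every conjugate of $B$ trivially, so it acts freely on the Bass--Serre tree and is free. Hence it is trivial, and $H=H^*$.

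If $C$ and $C'$ were both proper in $B$, there would be an element $u\in B\setminus(C\cup C')$. By Britton's lemma, $t$ and $utu^{-1}$ would generate a free group of rank two, contrary to amenability. So $tBt^{-1}\leq B$ or $t^{-1}Bt\leq B$, and $B$ is a base.
\end{proof}

The second lemma uses an argument of Brown and Geoghegan \cite{BG}.

\begin{lemma}\label{lem: drop}
Let $K$ be a base for $\chi\colon H\to\Z$. If $H$ and $K$ are of type $FP$, then $d(K)<d(H)$.
\end{lemma}

\begin{proof}
Put $M=\Z[H]$ and $i=d(H)\geq1$. The Mayer--Vietoris sequence of the HNN-extension contains
\[ \HH^{i-1}(K,M)\longrightarrow\HH^i(H,M)\xrightarrow{\ \mathrm{res}\ }\HH^i(K,M). \]
The maps $k\mapsto tkt^{-1}$ on $K$ and $v\mapsto t^{-1}v$ on $M$ induce an endomorphism $\theta$ of $\HH^i(K,M)$. The same formulas induce the identity on $\HH^i(H,M)$ \cite[III.8]{Brown}, so $\theta$ fixes the image of $\mathrm{res}$ pointwise. By (F3),
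\[ \HH^i(K,M)=\bigoplus_{j\in\Z}\HH^i(K,\Z[\chi^{-1}(j)]). \]
Since $\theta$ maps the summand with index $j$ into the one with index $j-\chi(t)$, it fixes no non-zero element. Thus $\mathrm{res}=0$, and so $\HH^{i-1}(K,M)\neq0$. As $M$ is free over $\Z[K]$, we get $d(K)\leq i-1$.
\end{proof}

The third lemma is in the spirit of Gildenhuys and Strebel \cite{GS}. It is needed only for the classification in Theorem B, and not for solvability.

\begin{lemma}\label{lem: chain}
Let $U$ be the union of a strictly increasing chain $H_0<H_1<\cdots$ of groups of type $FP$, with $d(H_j)=2$ and $[H_j:H_0]<\infty$ for all $j$. Then $\cd(U)>2$.
\end{lemma}

\begin{proof}
We have $\cd(U)\geq\cd(H_0)\geq2$, so by (F2) it is enough to show that $\HH^2(U,F)=0$ when $F=\Z[\Omega]$ for a free $U$-set $\Omega$. All $\HH^1(H_j,F)$ vanish, so the $\varprojlim^1$ exact sequence \cite[Th.~3.5.8]{Weibel} for the standard cochain complexes gives $\HH^2(U,F)=\varprojlim\HH^2(H_j,F)$.

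By (F3), $\HH^2(H_j,F)$ is the direct sum of the groups $\HH^2(H_j,\Z[O])$ over the $H_j$-orbits $O\subseteq\Omega$. Each $O$ consists of $[H_j:H_0]$ orbits $O'$ of $H_0$. Since this index is finite, Shapiro's lemma says that for each such $O'$, restriction followed by projection is an isomorphism $\HH^2(H_j,\Z[O])\to\HH^2(H_0,\Z[O'])$. A non-zero element $(\xi_j)$ of the inverse limit has $\xi_j\neq0$ for all large $j$. Then $\xi_0$ has at least $[H_j:H_0]$ non-zero components for all large $j$, which is impossible in a direct sum.
\end{proof}

\section{Traces of idempotents}

Matrices act on row vectors from the right. For a square matrix $e$ over $\Z[G]$ and a conjugacy class $C$ of $G$, let $r_C(e)\in\Z$ be the sum of the coefficients of the elements of $C$ in $\sum_ie_{ii}$. These are the components of the Hattori--Stallings trace. They are additive and satisfy $r_C(ab)=r_C(ba)$. We write $r_1$ for $r_{\{1\}}$.

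Counting dimensions on a F\o lner set goes back to Tamari \cite{Tam} and, for traces, to Cheeger and Gromov \cite{CG}. For $e$ an identity matrix, the next lemma is the strong rank condition for $\Z[G]$ (see \cite{KL}).

\begin{lemma}\label{lem: folner}
Let $G$ be amenable and let $e$ be an idempotent $m\times m$ matrix over $\Z[G]$. If the module $\Z[G]^me$ embeds in $\Z[G]^n$, then $r_1(e)\leq n$.
\end{lemma}

\begin{proof}
Let $\iota$ be the embedding; it stays injective after tensoring with $\R$. The map $v\mapsto\iota(ve)$ is given by an $m\times n$ matrix $a$. Let $S\subseteq G$ be a finite set containing $1$ and the supports of all entries of $e$ and $a$. Given $\delta>0$, choose a non-empty finite $\Phi$ with $|\Phi S|\leq(1+\delta)|\Phi|$, and put
\[ V=\R[\Phi]^m,\qquad W=V+Ve\subseteq\R[\Phi S]^m. \]
Then $e$ acts on $W$ as an idempotent with image $Ve$, so
\[ \mathrm{tr}(e|_W)=\dim Ve=\dim Va\leq n(1+\delta)|\Phi|. \]
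Now compute this trace in an orthonormal basis of $W$ that extends the standard basis of $V$. The standard vectors contribute $|\Phi|\,r_1(e)$ in total. There are at most $m\delta|\Phi|$ other basis vectors $w$. Each satisfies $|\langle we,w\rangle|\leq c$, where $c$ is the sum of the absolute values of all coefficients occurring in $e$. Hence $r_1(e)-cm\delta\leq n(1+\delta)$, and we let $\delta\to0$.
\end{proof}

The following is a form of the familiar principle that projective modules of finite rank over a domain are finitely generated; compare \cite{KLL,JZL}.

\begin{corollary}\label{cor: fg}
If $G$ is amenable and $\Z[G]$ is a domain, then every projective submodule $P$ of $\Z[G]^n$ is finitely generated.
\end{corollary}

\begin{proof}
Write $P$ as a direct summand of a free module with a fixed basis. If only finitely many basis vectors occur in elements of $P$, then $P$ is a direct summand of their span, and we are done. Otherwise choose $x_1,\dots,x_{n+1}\in P$ so that each $x_i$ involves a basis vector not occurring in $x_1,\dots,x_{i-1}$. Over a domain such elements are linearly independent. So $\Z[G]^{n+1}$ embeds in $\Z[G]^n$, contradicting Lemma \ref{lem: folner} for the identity matrix.
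\end{proof}

The last lemma is the Frobenius argument of Formanek \cite{For}, Bass \cite{Bass} and Linnell \cite{Lin}.

\begin{lemma}\label{lem: frob}
Let $G$ be any group, let $e$ be an idempotent matrix over $\Z[G]$, and let $g$ lie in a conjugacy class $C$ with $r_C(e)\neq0$. Then for every sufficiently large prime $p$ there is $a\geq1$ such that $g$ is conjugate to $g^{p^a}$.
\end{lemma}

\begin{proof}
Write $e=\sum_u\lambda_uu$ with $\lambda_u\in\Z$, where $u$ runs over the matrices having one entry in $G$ and all other entries zero. Let $D$ be a conjugacy class, and expand $e=e^p$. The value $r_D(u_1\cdots u_p)$ is invariant under cyclic rotation, and non-constant $p$-tuples have rotation orbits of size $p$. Therefore
\[ r_D(e)\equiv\sum_u\lambda_u^p\,r_D(u^p)\equiv\sum_{f(D')=D}r_{D'}(e)\pmod p, \]
where $f$ is the map on conjugacy classes induced by $h\mapsto h^p$. Let $\mathcal S$ be the finite set of classes $D$ with $r_D(e)\neq0$. If $p$ divides none of these non-zero values, the congruence gives $\mathcal S\subseteq f(\mathcal S)$. So $f$ permutes $\mathcal S$, and $f^a(C)=C$ for some $a\geq1$.
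\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem A]
As $G$ is of type $FP_{n-1}$, there is an exact sequence $0\to P\to F_{n-1}\to\dots\to F_0\to\Z\to0$ with all $F_i$ free of finite rank. The module $P$ is projective by (F1) and finitely generated by Corollary \ref{cor: fg}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The group $G$ is torsion-free, and by Theorem A all its finitely generated subgroups are of type $FP$. So Lemmas \ref{lem: base} and \ref{lem: drop} apply to these subgroups.

\medskip
\noindent\emph{Step 1. Let $H\leq G$ be finitely generated and let $K$ be a base for an epimorphism $H\to\Z$. Then every epimorphism $\psi\colon K\to\Z$ is injective.}

Let $L$ be a base for $\psi$. Then
\[ d(L)<d(K)<d(H)\leq2, \]
so $L$ is finite and hence trivial. But $\ker\psi$ is a union of conjugates of $L$.

\medskip
\noindent\emph{Step 2. If $H\leq G$ and $e$ is an idempotent matrix over $\Z[H]$, then $r_C(e)=0$ for every conjugacy class $C\neq\{1\}$ of $H$.}

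Otherwise Lemma \ref{lem: frob} provides $g\neq1$ and $x,y\in H$ with
\[ xgx^{-1}=g^{p^a},\qquad ygy^{-1}=g^{q^b}, \]
where $p\neq q$ are primes and $a,b\geq1$. Every $\gamma$ in $\Gamma=\langle g,x,y\rangle$ then satisfies $\gamma g^u\gamma^{-1}=g^v$ for some non-zero integers $u,v$. Since $g$ has infinite order, $\gamma\mapsto v/u$ is a well-defined homomorphism $\Gamma\to\Q^\times$, the usual modular homomorphism. It kills $g$ and has image $\langle p^a,q^b\rangle\cong\Z^2$, so we may write it as an epimorphism $(\chi,\psi)\colon\Gamma\to\Z^2$.

Let $K$ be a base for $\chi$. Since $\ker\chi$ is a union of conjugates of $K$, we have $\psi(K)=\psi(\ker\chi)=\Z$, and $K$ contains a conjugate of $g$. This conjugate is killed by $\psi$, contradicting Step 1.

\medskip
\noindent\emph{Step 3. Every non-trivial finitely generated $H\leq G$ maps onto $\Z$.}

Let $s_1,\dots,s_n$ be non-trivial elements generating $H$, and let $I$ be the augmentation ideal of $\Z[H]$. Sending the $i$-th basis vector to $s_i-1$ gives an exact sequence
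\[ 0\to P\to\Z[H]^n\to I\to0. \]
By (F1) and Corollary \ref{cor: fg}, $P\cong\Z[H]^me$ for some idempotent matrix $e$. Since $s_n-1$ is not a zero divisor, forgetting the last coordinate embeds $P$ in $\Z[H]^{n-1}$. Let $\bar e$ be the idempotent integer matrix obtained from $e$ by augmentation. By Step 2 and Lemma \ref{lem: folner}, the abelian group $\Z\otimes_{\Z[H]}P\cong\Z^m\bar e$ has rank
\[ \mathrm{tr}(\bar e)=\sum_Cr_C(e)=r_1(e)\leq n-1. \]
So the cokernel of $\Z\otimes_{\Z[H]}P\to\Z^n$, which is $I/I^2\cong H/[H,H]$, has positive rank.

\medskip
\noindent\emph{Step 4. The group $G$ is solvable.}

Let $H\leq G$ be non-trivial and finitely generated. By Step 3 there is an epimorphism $H\to\Z$; let $K$ be a base for it. If $K$ is trivial, then $H\cong\Z$. If not, then $K$ maps onto $\Z$ by Step 3, so $K\cong\Z$ by Step 1, and $H\cong BS(1,m)$ for some $m\neq0$. Thus every finitely generated subgroup of $G$ is metabelian, and hence so is $G$.

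\medskip
\noindent\emph{Step 5. The classification.}

If $G$ is locally cyclic, then it embeds in $\Q$, and it is not cyclic because $\cd(G)=2$. Otherwise $G$ has a finitely generated non-cyclic subgroup $H_0$, and by Step 4 it suffices to show that $G$ is finitely generated. If it is not, there is a strictly increasing chain $H_0<H_1<\cdots$ of finitely generated subgroups. By Step 4, each $H_j$ has an infinite cyclic base, so $d(H_j)=2$ by Lemma \ref{lem: drop}.

Fix $j$ and write $H_j=\Z[1/m]\rtimes\Z$. Being finitely generated and non-cyclic, $H_0$ has image $k\Z$ in $\Z$ for some $k\geq1$, and meets $\Z[1/m]$ non-trivially. The intersection is invariant under multiplication by $m^{\pm k}$, so it is a non-zero ideal of $\Z[1/m]$ and has finite index there. Hence $[H_j:H_0]<\infty$. By Lemma \ref{lem: chain}, the subgroup $\bigcup_jH_j$ of $G$ has cohomological dimension greater than two, a contradiction.
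\end{proof}

\end{document}
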